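\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Cl}{Cl}

\title{Seiberg--Witten blow up sets and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haydys proved that, for the Seiberg--Witten equations with two spinors twisted by the spinor bundle, the branching part of a smooth blow up set in an integral homology sphere is a link whose Alexander polynomial vanishes at $-1$. This note gives an elementary proof, which uses neither branched coverings nor Hodge theory. The periods of the limiting spinor lie in the kernel of the Alexander matrix at $-1$, and by the maximum principle they cannot all vanish.
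\end{abstract}

\section{Introduction}

A sequence of Seiberg--Witten monopoles with two spinors need not have a convergent subsequence. By a theorem of Haydys and Walpuski~\cite{HW}, one can still extract a limit after normalizing the spinors, but only away from a closed subset, the blow up set. One would like to know which subsets arise in this way.

Throughout, $M$ is a closed connected Riemannian spin three-manifold with spinor bundle $S$ and Clifford multiplication $\Cl$, and $\cL\to M$ is a Hermitian line bundle. The equations with two spinors involve an auxiliary $\mathrm{SU}(2)$-bundle with a connection. Here this is $S$ itself with the Levi-Civita connection, so a twisted spinor $\Psi$ is a section of $\mathrm{Hom}(S,S\otimes\cL)=\mathrm{End}(S)\otimes\cL$. For a Hermitian connection $a$ on $\cL$ put
\[
D_a\Psi=\sum_{j=1}^3\Cl(e_j^*)\,\nabla^a_{e_j}\Psi
\qquad\text{and}\qquad
\mu(\Psi)=\Psi\Psi^*-\tfrac12|\Psi|^2\,\id,
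\]
where $(e_j)$ is a local orthonormal frame. The limits mentioned above are of the following kind.

\begin{defn}\label{Defn_Lim}
A \emph{limiting solution} $(a,\Psi,Z)$ consists of a closed set $Z\subsetneq M$ and a smooth pair $(a,\Psi)$ over $M\setminus Z$ such that
\[
D_a\Psi=0,\qquad \mu(\Psi)=0,
\]
and $|\Psi|$ extends to a continuous function on $M$ whose zero set is $Z$.
\end{defn}

The definition of a blow up set in~\cite{H19,H22} also asks for $|\Psi|$ to be H\"older continuous and for $\nabla^a\Psi$ to be square integrable. Neither is needed here.

Suppose that $Z$ is a link, that is, a non-empty closed smooth one-dimensional submanifold. The connection $a$ is flat with monodromy in $\{\pm1\}$, see Lemma~\ref{Lem_Form}. Write $Z=Z_0\sqcup Z_1$, where the monodromy is $+1$ around the meridians of $Z_0$ and $-1$ around those of $Z_1$. The aim of this note is a short proof of the main theorem of~\cite{H22}.

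\begin{thm}[Haydys]\label{Thm_Main}
Let $(a,\Psi,Z)$ be a limiting solution on an integral homology sphere $M$ such that $Z$ is a link. Then $Z_1\neq\varnothing$ and, for any orientation of $Z_1$, its Alexander polynomial satisfies
\[
\Delta_{Z_1}(-1)=0.
\]
Moreover, $Z_1$, and hence $Z$, has at least two components.
\end{thm}

Haydys obtains this by way of flat $\mathrm{PSL}(2,\R)$-connections. The shortest version of his argument that I know, see He~\cite[Sects.\,1.2 and~3]{He}, starts directly from the $\Z/2$ harmonic 1-form, in the sense of Taubes~\cite{Taubes}, which $\Psi$ determines. One constructs the double covering $\hat M$ branched along $Z_1$ and chooses coordinates in which the pulled back metric is uniformly equivalent to a smooth one. The Hodge theorem for Lipschitz manifolds~\cite{Teleman,Wang} then gives $b_1(\hat M)>0$, and the theorem expressing the order of $H_1(\hat M)$ through the Alexander polynomial~\cite[Cor.\,9.2]{Lickorish} concludes. The same Hodge theorem is used in more recent work, for example~\cite{HS}.

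The proof below needs neither $\hat M$ nor either of these two theorems. Instead, the 1-form is lifted to the infinite cyclic covering of $M\setminus Z_1$, which is where the Alexander polynomial is defined. If $\Delta_{Z_1}(-1)\ne0$, then directly from this definition all periods vanish. Hence there is a harmonic primitive which changes sign around $Z_1$. The sign change forces the primitive to tend to zero at $Z_1$, so it vanishes by the maximum principle. The only other analytic input is interior elliptic regularity, which is used to fill in $Z_0$.

The individual ingredients are known, and the contribution of this note is to observe that they suffice. Lemma~\ref{Lem_Form} is a case of the correspondence described in~\cite[App.\,A]{HW} and~\cite{H22}. The step involving periods is a form of the theorem of Burde~\cite{Burde} and de~Rham~\cite{deRham} on zeros of the Alexander polynomial. Donaldson~\cite{Donaldson} estimates two-valued functions by going around the branching set, and his uniqueness theorem for harmonic sections with derivative in $L^2$ is close to the non-exactness proved here. That the maximum principle rules out two-valued harmonic functions decaying at the branching set is noted in~\cite{FMM}. None of these results is assumed below.

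\section{Preliminary constructions}

A Euclidean real line bundle $\cI$ has a unique metric connection, for which the local unit sections are parallel. Thus $\cI$-valued forms are locally ordinary forms defined up to sign, and $d$ and $d^*$ act on them. A section $f$ of $\cI$ is \emph{harmonic} if $d^*df=0$. The following lemma will be used twice.

\begin{lem}\label{Lem_Max}
Let $K\subset M$ be closed and non-empty, and let $f$ be a harmonic section of a Euclidean line bundle over $M\setminus K$. If $|f(x)|\to0$ as $\mathrm{dist}(x,K)\to0$, then $f=0$.
\end{lem}

\begin{proof}
Extended by zero, $|f|$ is continuous on $M$. Suppose that its maximum $m$ is positive. The set $\{|f|=m\}$ is closed, non-empty and disjoint from $K$. Near each of its points $|f|$ is an ordinary harmonic function with an interior maximum, so it is locally constant there by the strong maximum principle. Hence this set is also open, which is impossible since $M$ is connected.
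\end{proof}

\begin{lem}\label{Lem_Form}
Let $(a,\Psi,Z)$ be a limiting solution with $Z\neq\varnothing$. Then over $M\setminus Z$ there are an $a$-parallel real line subbundle $\cI\subset\cL$ and an $\cI$-valued 1-form $\om$ such that
\[
\Psi=\Cl(\om)\qquad\text{and}\qquad d\om=0=d^*\om.
\]
In particular, $a$ is flat and has the same monodromy as $\cI$, while $\om$ is bounded and nowhere zero.
\end{lem}

\begin{proof}
Put $\bH:=\R\,\id\oplus\Cl(T^*M)=\R\,\id\oplus\mathfrak{su}(S)$. This is a parallel subbundle of $\mathrm{End}(S)$, and $\mathrm{End}(S)=\bH\oplus i\bH$. Each fibre of $\bH$ is a copy of the quaternions. It consists of the real multiples of elements of $\mathrm{SU}(S)$, and the product is given by
\begin{equation}\label{Eq_Clifford}
\Cl(\xi)\Cl(\eta)=-\langle\xi,\eta\rangle\,\id+\Cl\bigl(*(\xi\wedge\eta)\bigr).
\end{equation}
(The opposite sign convention for the last term would work equally well.)

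Since $\mu(\Psi)=0$, at each point of $M\setminus Z$ the map $\Psi$ is a positive multiple of a unitary one. So $\det\Psi$ is a nowhere zero section of $\cL^2$, and locally there is a smooth unit section $s$ of $\cL$ with $\det\Psi=|\det\Psi|\,s^2$. Being unique up to sign, these sections span a real line bundle $\cI\subset\cL$ over $M\setminus Z$.

Write $\Psi=q\otimes s$. Then $q$ is a positive multiple of a unitary endomorphism and $\det q>0$, so $q$ is an invertible section of $\bH$. Write also $\nabla^as=i\alpha\otimes s$ with a real 1-form $\alpha$. The Dirac equation becomes
\[
Dq+i\Cl(\alpha)\,q=0,\qquad\text{where}\quad Dq=\sum_j\Cl(e_j^*)\,\nabla_{e_j}q.
\]
Both $Dq$ and $\Cl(\alpha)\,q$ lie in $\bH$, so both vanish. As $q$ is invertible, $\alpha=0$. Thus $\cI$ is parallel.

Now decompose $\Psi=u\,\id+\Cl(\om)$, where $u$ is a section of $\cI$ and $\om$ is an $\cI$-valued 1-form. By~\eqref{Eq_Clifford}, the equation $Dq=0$ reads
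\begin{equation}\label{Eq_DivCurl}
d^*\om=0\qquad\text{and}\qquad du+*d\om=0.
\end{equation}
Applying $d^*$ to the second equation gives $d^*du=0$. Since $|\Psi|^2=2|u|^2+2|\om|^2$ tends to zero at $Z$, Lemma~\ref{Lem_Max} yields $u=0$, and then $d\om=0$.
\end{proof}

\section{Periods and blow up sets}

From here on $M$ is an integral homology sphere. I first recall the definition of the Alexander polynomial, as in~\cite[Ch.\,6]{Lickorish}.

Let $K\subset M$ be an oriented link and $X:=M\setminus K$. By the Mayer--Vietoris sequence, $H_1(X;\Z)$ is the free abelian group on the meridians of $K$. Sending every meridian to $1$ defines a surjection $\ell\colon\pi_1(X)\to\Z$, and hence a connected infinite cyclic covering $\tilde X\to X$. Let $t$ be the deck transformation corresponding to $1\in\Z$. Then $H_1(\tilde X;\Z)$ is a finitely presented module over $\Z[t,t^{-1}]$. Choose generators $x_1,\dots,x_n$ and defining relations
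\begin{equation}\label{Eq_Relations}
\sum_{j=1}^nA_{ij}(t)\,x_j=0,\qquad i=1,\dots,m,
\end{equation}
where $m\ge n\ge1$. By definition, $\Delta_K(t)$ is the greatest common divisor of the $n\times n$ minors of the matrix $A(t)$. It is divisible by $t+1$ exactly when all these minors are. In other words,
\begin{equation}\label{Eq_Kernel}
\Delta_K(-1)=0\quad\Longleftrightarrow\quad A(-1)\,v=0\ \text{ for some non-zero } v\in\R^n.
\end{equation}

\begin{proposition}\label{Prop_Periods}
Let $\cI\to X$ be a Euclidean line bundle with monodromy $-1$ around every meridian of $K$. If there is a bounded smooth $\cI$-valued 1-form $\om\not\equiv0$ on $X$ with $d\om=0=d^*\om$, then $\Delta_K(-1)=0$.
\end{proposition}

\begin{proof}
The monodromy of $\cI$ is $(-1)^\ell$, so the pull-back of $\cI$ to $\tilde X$ has a parallel unit section, which changes sign under $t$. This identifies $\cI$-valued forms on $X$ with ordinary forms on $\tilde X$ that change sign under $t$. In particular, $\om$ becomes a closed 1-form $\tilde\om$ with $t^*\tilde\om=-\tilde\om$. Let $v\in\R^n$ be its vector of periods,
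\[
v_j:=\int_{x_j}\tilde\om.
\]
Since $\int_{tx}\tilde\om=-\int_x\tilde\om$ for every class $x$, integrating $\tilde\om$ over the relations~\eqref{Eq_Relations} gives $A(-1)\,v=0$. By~\eqref{Eq_Kernel} it remains to show that $v\ne0$.

Suppose $v=0$. The classes $t^kx_j$ generate $H_1(\tilde X;\Z)$ as a group, so all periods of $\tilde\om$ vanish and $\tilde\om=d\tilde f$ for some function $\tilde f$. The function $t^*\tilde f+\tilde f$ has zero differential, so it equals a constant $c$. After subtracting $c/2$ from $\tilde f$ we have $t^*\tilde f=-\tilde f$. Thus $\tilde f$ defines a section $f$ of $\cI$ with
\[
df=\om\qquad\text{and}\qquad d^*df=0.
\]

A point $p$ at a small distance $r$ from $K$ lies on a meridian of length at most $Cr$, with $C$ independent of $p$. A lift $\tilde\gamma$ of this meridian runs from a point $\tilde p$ above $p$ to $t\tilde p$. Therefore
\begin{equation}\label{Eq_Decay}
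2\,|f(p)|=\bigl|\tilde f(t\tilde p)-\tilde f(\tilde p)\bigr|
=\Bigl|\int_{\tilde\gamma}\tilde\om\Bigr|\le Cr\,\sup|\om|.
\end{equation}
By Lemma~\ref{Lem_Max}, $f=0$. Hence $\om=0$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm_Main}}]
Take $\cI$ and $\om$ from Lemma~\ref{Lem_Form} and put $X:=M\setminus Z_1$. Both extend across $Z_0$ by the following standard argument.

The monodromy $H_1(M\setminus Z;\Z)\to\{\pm1\}$ of $\cI$ is trivial on the meridians of $Z_0$, so it factors through $H_1(X;\Z)$. Hence $\cI$ extends to a Euclidean line bundle over $X$. For small $\e>0$ choose a smooth function $\chi_\e\colon M\to[0,1]$ which vanishes near $Z_0$, equals $1$ outside the $\e$-neighbourhood of $Z_0$, and satisfies $|d\chi_\e|\le C/\e$. This neighbourhood has volume $O(\e^2)$ and $\om$ is bounded, so
\[
\|\chi_\e\om-\om\|_{L^1(X)}=O(\e^2)
\qquad\text{and}\qquad
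\|(d+d^*)(\chi_\e\om)\|_{L^1(X)}=O(\e).
\]
Thus $(d+d^*)\,\om=0$ on $X$ in the sense of distributions. Since $d+d^*$ is elliptic with smooth coefficients, $\om$ extends to a smooth form on $X$, which is still bounded, closed and coclosed.

If $Z_1$ were empty, then $X=M$ and $H_1(M;\Z)=0$ would make $\cI$ trivial and $\om$ exact. A primitive of $\om$ would be a harmonic function on $M$, hence constant, contradicting $\om\not\equiv0$. So $Z_1$ is a link, and Proposition~\ref{Prop_Periods} with $K=Z_1$ gives $\Delta_{Z_1}(-1)=0$. Finally, $Z_1$ is not a knot, because $\Delta_K(-1)\ne0$ for every knot $K$; this classical fact is recalled in Appendix~\ref{Sect_Knots}.
\end{proof}

\begin{remark}
The same proof applies if $Z$ is the union of a link and finitely many points, which are then included in $Z_0$. Also, \eqref{Eq_Decay} shows that in Proposition~\ref{Prop_Periods} boundedness can be weakened to $|\om|=o(1/r)$. Forms as in that proposition do exist with $K$ having exactly two components: Chen and He~\cite{CH} construct them, for suitable metrics, for every two-component split link in $S^3$.
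\end{remark}

\begin{remark}
The empty set must not be counted as a link in Theorem~\ref{Thm_Main}, since the product connection on the trivial bundle and $\Psi=c\,\id$, with a constant $c>0$, form a limiting solution with $Z=\varnothing$. Up to gauge there are no others. Indeed, if $Z=\varnothing$, the proof of Lemma~\ref{Lem_Form} still gives~\eqref{Eq_DivCurl}, now with $\cI$ trivial. Then $u$ is harmonic, hence constant, and $\om$ is closed and coclosed, hence zero.
\end{remark}

\appendix
\section{A property of the Alexander polynomial of a knot}
\label{Sect_Knots}

For completeness, here is the standard proof, following Milnor~\cite{Milnor}, that $\Delta_K(-1)\neq0$ for a knot $K$ in an integral homology sphere. The short exact sequence of integral chain complexes $0\to C_*(\tilde X)\xrightarrow{\,t-1\,}C_*(\tilde X)\to C_*(X)\to0$ gives an exact sequence
\[
H_1(\tilde X)\xrightarrow{\ t-1\ }H_1(\tilde X)\longrightarrow H_1(X)\xrightarrow{\ \partial\ }H_0(\tilde X)\xrightarrow{\ 0\ }H_0(\tilde X).
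\]
Here $\partial$ is a surjection $\Z\to\Z$, hence injective. So $t-1$ is surjective on $H_1(\tilde X)$, which by~\eqref{Eq_Relations} means that the rows of $A(1)$ span $\Z^n$. Reducing modulo $2$, we find that some $n\times n$ minor of $A(1)$ is odd. Since $A(-1)\equiv A(1)$ modulo $2$, the same minor of $A(-1)$ is non-zero, and $\Delta_K(-1)\ne0$ by~\eqref{Eq_Kernel}.

\begin{thebibliography}{99}

\bibitem{Burde} G.~Burde, \emph{Darstellungen von Knotengruppen}, Math. Ann. \textbf{173} (1967), 24--33.

\bibitem{CH} J.~Chen and S.~He, \emph{Examples of $\Z/2$-harmonic 1-forms}, arXiv:2609.18915.

\bibitem{deRham} G.~de~Rham, \emph{Introduction aux polyn\^omes d'un n\oe ud}, Enseign. Math. \textbf{13} (1967), 187--194.

\bibitem{Donaldson} S.~Donaldson, \emph{Deformations of multivalued harmonic functions}, Q. J. Math. \textbf{72} (2021), 199--235; arXiv:1912.08274.

\bibitem{FMM} F.~Franceschini, R.~Mazzeo and P.~Minter, \emph{Minimal surfaces with stratified branching sets}, arXiv:2603.27168.

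\bibitem{H19} A.~Haydys, \emph{The infinitesimal multiplicities and orientations of the blow-up set of the Seiberg--Witten equation with multiple spinors}, Adv. Math. \textbf{343} (2019), 193--218; arXiv:1607.01763.

\bibitem{H22} A.~Haydys, \emph{Seiberg--Witten monopoles and flat $\mathrm{PSL}(2,\R)$-connections}, Adv. Math. \textbf{409} (2022); arXiv:2001.07589.

\bibitem{HW} A.~Haydys and T.~Walpuski, \emph{A compactness theorem for the Seiberg--Witten equation with multiple spinors in dimension three}, Geom. Funct. Anal. \textbf{25} (2015), 1799--1821.

\bibitem{He} S.~He, \emph{Existence of nondegenerate $\Z_2$ harmonic 1-forms via $\Z_3$ symmetry}, arXiv:2202.12283.

\bibitem{HS} S.~He and W.~A.~Salm, \emph{Metric perturbations and deformations of $k$-nondegenerate $\Z/2$-harmonic 1-forms}, arXiv:2603.14949.

\bibitem{Lickorish} W.~B.~R.~Lickorish, \emph{An introduction to knot theory}, Graduate Texts in Mathematics 175, Springer, 1997.

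\bibitem{Milnor} J.~Milnor, \emph{Infinite cyclic coverings}, in: Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem{Taubes} C.~H.~Taubes, \emph{$\mathrm{PSL}(2;\mathbb C)$ connections on 3-manifolds with $L^2$ bounds on curvature}, Camb. J. Math. \textbf{1} (2013), 239--397.

\bibitem{Teleman} N.~Teleman, \emph{The index of signature operators on Lipschitz manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 39--78.

\bibitem{Wang} S.~Wang, \emph{Moduli spaces over manifolds with involutions}, Math. Ann. \textbf{296} (1993), 119--138.

\end{thebibliography}

\end{document}
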